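\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{example}[Thm]{Example}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
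\newcommand{\coker}{\operatorname{coker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\veps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\def\proof{\medskip\noindent {\it Proof --- \ }}
\def\cqfd{\hfill $\Box$ \bigskip}

\begin{document}

\title{\bf Quantum Grothendieck rings and Hall algebras\\ at roots of unity and in Kac-Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a simply-laced Kac-Moody algebra and let $q$ be any nonzero complex number.
We show that the quantum Grothendieck ring of $U_q(L\g)$, in the form given by Nakajima,
specializes at $t=\sqrt{|\kk|}$ to the Hall algebra of a category $\cE$ over the finite
field $\kk$. The standard modules correspond exactly to the objects of $\cE$.
Hernandez and Leclerc obtained this in types $A,D,E$ when $q$ is not a root of unity.
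In types $A,D,E$, if $q^2$ has order $\ell$, then $\cE$ is the orbit category
$D^b(\kk Q)/\tau^\ell$. In the other types it is the transjective part of $D^b(\kk Q)$,
or a completed orbit category of it with infinite-dimensional morphism spaces.

In types $B,C,F,G$ we show that the standard basis cannot be the natural basis of a
Hall algebra. Nevertheless, in every finite type and at every root of unity, the quantum
Grothendieck ring is a twisted cocenter of an extended derived Hall algebra of the
unfolded type $\sg$. When $rh^\vee$ divides $\ell$, it is a twist of the Hall algebra of a
periodic derived category, and we give generators and relations. For $\ell=rh^\vee$ these
produce the whole quantum group $U_t(\sg)$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

{\bf 1.1}\quad
Let $\g$ be a simple Lie algebra of type $A,D,E$, and suppose that $q\in\C^*$ is not a root of
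unity. The Grothendieck ring of the category $\mathcal{C}_\Z$ of representations of the quantum
loop algebra $U_q(L\g)$ has a noncommutative deformation $\K_t$ \cite{N,VV,H1}.
Let $Q$ be an orientation of the Dynkin diagram, and $\kk$ a finite field with $\kappa$ elements.
Hernandez and Leclerc \cite[Theorem 1.1]{HL} proved that $\K_t$ specializes at $t=\sqrt\kappa$
to the twisted derived Hall algebra $DH(Q)$ of To\"en \cite{T}. Up to scalars, their isomorphism
takes the standard modules to the objects of $D^b(\kk Q)$.

This theorem has three hypotheses: $q$ is not a root of unity, $\g$ is finite-dimensional,
and $\g$ is simply-laced. We remove the first two simultaneously. We show that the third is
necessary for the statement on standard modules, and we give a substitute in the other finite types.

\bigskip\noindent
{\bf 1.2}\quad
Let now $\g$ be any simply-laced Kac-Moody algebra, and $q\in\C^*$ arbitrary.
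The $(q,t)$-characters of the standard modules were defined by Nakajima \cite{N} in finite type
and by Hernandez \cite{H2} in general. At a root of unity the quantum Cartan matrix may be singular,
so the monomials $A_{i,a}^{-1}$ have to be treated as independent variables.
This leads to a ring $\hK$, recalled in \S\ref{sectK}. It has a (topological) basis $M(X,v)$, where $X$
labels a standard module and $v$ runs through a lattice. If $q$ is not a root of unity, one
recovers $\K_t$ by twisting the product and forgetting $v$.

Let $\hI$ be the quiver whose vertices label the variables $Y_{i,a}$, and let $\cE$ be the additive
hull of its completed mesh category over $\kk$. We realize $\cE$ as an extension-closed subcategory
of a triangulated category. In finite type, $\cE=D^b(\kk Q)$ if $q$ is not a root of unity,
and $\cE=D^b(\kk Q)/\tau^\ell$ if $q^2$ has order $\ell$.
Every morphism $\veps\colon\Sigma^{-1}Y\to X$ has a cone $E_\veps$ and a vector of ranks $v_\veps$.
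The Hall algebra $H(\cE)$ has a (topological) basis $[X,v]$, and
\[
[X,0]\,[Y,0]=\sum_{\veps\colon \Sigma^{-1}Y\to X}[E_\veps,v_\veps].
\]

\begin{Thm}\label{ThA}
Let $\g$ be a simply-laced Kac-Moody algebra, and let $q\in\C^*$.
\begin{itemize}
\item[(a)] The specialization of $\hK$ at $t=\sqrt\kappa$ is isomorphic to $H(\cE)$.
\item[(b)] This isomorphism maps $M(X,v)$ to $[X,v]$, without any rescaling.
\end{itemize}
\end{Thm}
Thus, for every $q$, the structure constants of the standard basis count triangles.
The isomorphism is explicit: the $(q,t)$-character of the standard module labelled by $X$ is the
generating series of the subfunctors of $\Hom(X,-)$. In particular our proof is different from that
of \cite{HL}, and uses no presentation.

\begin{Cor}\label{CorA}
If $q$ is not a root of unity, then $\hI=\Z Q$ for an acyclic quiver $Q$, and $\K_t$ specializes at
$t=\sqrt\kappa$ to the subalgebra of $DH(Q)$ spanned by the transjective objects.
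\end{Cor}
For a quantum toroidal algebra $Q$ is tame. By \cite{GL}, this subalgebra is then the twisted Hall
algebra of vector bundles on a weighted projective line.

\bigskip\noindent
{\bf 1.3}\quad
Let $\g$ be of arbitrary finite type, with lacing number $r$ and dual Coxeter number $h^\vee$.
Let $\sg$ be its unfolding: $\sg=\g$ if $r=1$, and $\sg$ has type $A_{2n-1},D_{n+1},E_6,D_4$
if $\g$ has type $B_n,C_n,F_4,G_2$. Let $Q$ be a quiver of type $\sg$.
For generic $q$, Fujita, Hernandez, Oh and Oya \cite{FHOO} showed that $\K_t(\g)\cong\K_t(\sg)$.
Hence the generic ring $\hK$ specializes to an extension of $DH(Q)$ by a quantum torus, see (\ref{eqDH}).
Write $\hK^{(\ell)}$ for the ring attached to a root of unity $q$ such that $q^2$ has order $\ell$.
Let $\si$ be the automorphism of the generic ring which shifts the spectral parameter by $2\ell$ steps.

\begin{Thm}\label{ThB}
Let $\g$ be of any finite type.
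\begin{itemize}
\item[(a)] For every $\ell\ge1$, the ring $\hK^{(\ell)}$ is the quotient of the generic ring $\hK$ by the
linear span of the elements $ab-b\,\si^{-1}(a)$. The product of the classes of $a$ and $b$ is the class of
$a\,\si^N(b)$ for $N\gg0$.
\item[(b)] If $\ell=c\,rh^\vee$ with $c\in\N$, then $\hK^{(\ell)}$ specializes at $t=\sqrt\kappa$
to a twist of the Hall algebra of the $2c$-periodic derived category of $\kk Q$.
\item[(c)] If $r>1$, no rescaling of the standard basis of $\K_t$ has nonnegative real structure
constants at $t=\sqrt\kappa$.
\end{itemize}
\end{Thm}

\medskip\noindent
{\bf 1.4}\quad
In case (b) we also obtain a periodic version of the presentation of \cite[Theorem 7.3]{HL}
(Theorem~\ref{ThPres}). It describes a subalgebra which contains every standard class up to an invertible
monomial. For $c=1$ it is the Drinfeld double presentation of $U_t(\sg)$. For instance, the quantum group
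of type $E_6$ arises from the quantum loop algebra of type $F_4$ when $q^2$ has order $18$.

\bigskip\noindent
{\bf 1.5}\quad
The closest earlier results at roots of unity concern types $A,D,E$ with $\ell$ equal to the Coxeter number.
In that case Qin \cite{Qi} obtained $U_t(\g)$ from cyclic quiver varieties, and Scherotzke and Sibilla \cite{SS}
compared this with Bridgeland's Hall algebra \cite{Br}. Lu and Wang \cite{LW} proved an analogue for
quantum symmetric pairs. Outside finite type, Kimura and Qin \cite{KQ} related two consecutive slices of
$\Z Q$ to a quantum unipotent subgroup.

Hall algebras of periodic categories have been defined in several ways \cite{Br,Go,GH}, and a construction for
all Hom-finite triangulated categories appears in \cite{HT}. So in finite type we claim no novelty
for the existence of a Hall algebra, only for its identification with $\hK$.
The description of quiver varieties by Grassmannians of modules over preprojective algebras goes back to
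Lusztig \cite{Lu}, see also \cite{ST}, and their link with $D^b(\kk Q)$ was developed in \cite{KS}.
Counting pairs made of an extension and a submodule is a method from the theory of cluster characters \cite{CK,BR}.
The map $\tr$ used below is Nakajima's specialization rule \cite[Axiom 4]{N}. Hernandez \cite{H2} extended that
rule to other types, and observed that it is multiplicative on certain ordered products.

\bigskip\noindent
{\bf 1.6}\quad
Some questions remain open. If $r>1$ and $rh^\vee$ does not divide $\ell$, we have only
Theorem~\ref{ThB}~(a), and no triangulated category. Our presentation requires that $rh^\vee$ divide $\ell$.
We do not treat non simply-laced algebras of infinite type. Finally, in infinite type we use the combinatorial
definition of $(q,t)$-characters and make no claim about simple modules.

\bigskip\noindent
{\bf 1.7}\quad
Section~\ref{sect2} constructs $\cE$ and its triangles. In Section~\ref{sect3} we define $H(\cE)$ and
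embed it in a quantum torus. Section~\ref{sect4} identifies the image, which proves Theorem~\ref{ThA} and
Corollary~\ref{CorA}. Theorem~\ref{ThB} is proved in Section~\ref{sect5}, and the presentation in
Section~\ref{sect6}.

\section{Repetition quivers and triangulated categories}\label{sect2}

\subsection{The quiver $\hI$}

Until the end of Section~\ref{sect4}, the Dynkin diagram of $\g$ is a finite connected graph without loops
or multiple edges. Its vertex set is $I$, and $i\sim j$ means that $i$ and $j$ are adjacent.
Let $s$ be the order of $q$, with $s=0$ if $q$ is not a root of unity.

Consider the quiver with vertex set $I\times\Z/s\Z$ and arrows $(i,p)\to(j,p+1)$ for $i\sim j$.
Put $\tau(i,p)=(i,p-2)$. We call $i$ the \emph{colour} of $(i,p)$, and $p$ its \emph{level}.
A \emph{component} is a minimal nonempty set of vertices stable under $(i,p)\mapsto(i,p\pm2)$ and
$(i,p)\mapsto(j,p\pm1)$ for $j\sim i$. In the introduction $\hI$ was a component. It is convenient to allow
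$\hI$ to be any union of components.

If $s=0$, a component is the repetition quiver $\Z Q$ of its full subquiver $Q$ on the levels $0$ and $1$.
The graph underlying $Q$ is the Dynkin diagram if this is bipartite, and its bipartite double cover otherwise.
If $s>0$ and the diagram is bipartite, a component is $\Z Q/\tau^\ell$, where $\ell$ is the order of $q^2$.

Let $L$ be the free abelian group on $\hI$, and $L_+$ the monoid generated by $\hI$.
We write $v\cdot v'$ for the scalar product making $\hI$ orthonormal. For $x=(i,p)$ set
\[
\theta x:=\sum_{j\sim i}(j,p+1),\qquad Cx:=x+\tau^{-1}x-\theta x .
\]
Thus $Cx$ is the exponent of the monomial $A_{i,p+1}$. One checks on vertices that
\begin{equation}\label{eqadj}
Cv\cdot v'=v\cdot\tau Cv',\qquad(v,v'\in L).
\end{equation}

\subsection{The category $\cE$}

The objects of $\cE$ are the finite direct sums of vertices of $\hI$. A morphism between two vertices is a
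possibly infinite $\kk$-linear combination of paths. These are taken modulo the closed ideal generated by the
mesh relations $\alpha'_x\alpha_x=0$, where
\[
x\overset{\alpha_x}{\longrightarrow}\theta x\overset{\alpha'_x}{\longrightarrow}\tau^{-1}x
\]
are the morphisms whose components are the arrows.
The endomorphism ring of a vertex is local with residue field $\kk$. So $\cE$ is a Krull-Schmidt category, and
we identify its set of isoclasses with $L_+$. A morphism from $x$ is radical if and only if it factors through
$\alpha_x$, and a morphism to $\tau^{-1}x$ is radical if and only if it factors through $\alpha'_x$.

If $s>0$, let $\si$ be the automorphism $(i,p)\mapsto(i,p+s)$ of $I\times\Z$, and denote the projection to
$I\times\Z/s\Z$ by a bar. By construction,
\begin{equation}\label{eqcover}
\Hom(\ov x,\ov y)=\prod_{k\in\Z}\Hom(x,\si^ky).
\end{equation}

A \emph{module} is a covariant $\kk$-linear functor from $\cE$ to vector spaces. We put $P_X:=\Hom(X,-)$ and denote
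by $S_x$ the simple quotient of $P_x$. A module $M$ is \emph{finite} if $\bigoplus_{x}M(x)$ is finite-dimensional.
It then has a dimension vector $\dimv M\in L_+$. A submodule with finite quotient is \emph{cofinite}.

\subsection{The triangulated category $\cT$}

\begin{Prop}\label{PropT}
The category $\cE$ is a full subcategory of a $\kk$-linear triangulated category $(\cT,\Sigma)$ such that:
\begin{itemize}
\item[(a)] every mesh extends to a triangle
$\Sigma^{-1}\tau^{-1}x\overset{\eta_x}{\longrightarrow}x\overset{\alpha_x}{\longrightarrow}\theta x
\overset{\alpha'_x}{\longrightarrow}\tau^{-1}x$;
\item[(b)] for $X,Y\in\cE$ and $\veps\colon\Sigma^{-1}Y\to X$, the submodule
$U_\veps:=\{\psi\in P_X\mid\psi\veps=0\}$ is cofinite.
\end{itemize}
\end{Prop}

\proof
Taking a product of categories, we may assume that $\hI$ is a component.

(i)\ Let $s=0$. Take $\cT=D^b(\kk Q)$. By \cite{Ha}, $\cE$ is the additive hull of the transjective component
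of $\cT$, that is, of the Auslander-Reiten component containing the projective modules. The meshes are the
Auslander-Reiten triangles. The space $(P_X/U_\veps)(z)$ is a quotient of $\Hom(X,z)$ and a subspace of
$\Hom(\Sigma^{-1}Y,z)\cong\Hom(z,\tau Y)^*$. So it vanishes outside finitely many levels, which gives (b).

(ii)\ Let $s>0$ and let $\g$ be of finite type. Take $\cT=D^b(\kk Q)/\tau^\ell$. By \cite{Ke} this category is
triangulated, and the projection from $D^b(\kk Q)$ is a triangle functor. Its indecomposable objects form the mesh
category of $\Z Q/\tau^\ell$ (see also \cite[\S2.2]{SS}), so $\cT=\cE$. Now (a) follows from (i), and (b) holds
because $P_X$ is finite.

(iii)\ Let $s>0$ and let $\g$ be of infinite type. We imitate the construction of cluster categories as
quotients \cite{Am}. Let $G_x\in K^b(\cE)$ be the mesh starting at $x$, placed in degrees $-2,-1,0$.
For every vertex $y$ we have
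\begin{equation}\label{eqKoszul}
\dim\Hom(y,\Sigma^nG_x)=\delta_{n,0}\,\delta_{y,\tau^{-1}x},\qquad
\dim\Hom(G_x,\Sigma^ny)=\delta_{n,2}\,\delta_{y,x}.
\end{equation}
Indeed, for $s=0$ this follows from the long exact sequences of the Auslander-Reiten triangles, because
$\Hom(\cE,\Sigma^{-1}\cE)=0$ in $D^b(\kk Q)$ when $Q$ is not Dynkin. The case $s>0$ follows by (\ref{eqcover}).

Thus the $G_x$ are projective resolutions of the simple contravariant functors. The triangulated subcategory
$\mathcal G$ which they generate consists of the complexes with finite total cohomology.
Put $\cT:=K^b(\cE)/\mathcal G$. Then (a) holds, since $G_x$ vanishes in $\cT$.

A morphism $Y\to\Sigma^nX$ of $\cT$ is a fraction $Y\leftarrow Y'\to\Sigma^nX$, where $Y'\to Y\to G$ is a triangle
and $G\in\mathcal G$. The morphism $Y\to G$ factors through the truncation of $G$ in degrees $\le0$. So it is enough
to use those $G$ which are iterated extensions of objects $\Sigma^aG_x$ with $a\ge0$. For these, (\ref{eqKoszul}) gives
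$\Hom(G,X)=\Hom(G,\Sigma X)=0$, hence $\Hom(Y',X)=\Hom(Y,X)$. Therefore $\cE\to\cT$ is fully faithful.
Finally, if $\Sigma\veps$ is represented by such a fraction, then $(P_X/U_\veps)(z)$ is a subquotient of
$\Hom(Y',\Sigma z)\cong\Hom(G,\Sigma^2z)$. By (\ref{eqKoszul}) the sum of these spaces over all $z$ is
finite-dimensional. This gives (b).
\cqfd

From now on $\cT$ is the category chosen in this proof. We put $v_\veps:=\dimv(P_X/U_\veps)$ and denote by $E_\veps$
the cone of $\veps$. For morphisms $\rho\colon x\to Z$ and $\rho'\colon Y\to\tau^{-1}x$ of $\cE$, part (a) gives
\begin{equation}\label{eqeta}
\rho\,\eta_x=0\iff\rho\mbox{ is radical},\qquad
\eta_x\circ\Sigma^{-1}\rho'=0\iff\rho'\mbox{ is radical}.
\end{equation}

\subsection{Cofinite submodules}

For a submodule $U\subset P_X$ and $Y\in\cE$, put
\[
D_U(Y):=\{\veps\colon\Sigma^{-1}Y\to X\mid U\subset U_\veps\}.
\]

\begin{Lem}\label{LemRes}
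Let $U\subset P_X$ be cofinite, and $v=\dimv(P_X/U)$. There is a triangle
\begin{equation}\label{eqres}
\Sigma^{-1}X_2\overset{\delta}{\longrightarrow}X\overset{f}{\longrightarrow}X_1\overset{g}{\longrightarrow}X_2,
\end{equation}
with $X_1,X_2\in\cE$ and $g$ radical, such that $U$ consists of the morphisms factoring through $f$. Moreover:
\begin{itemize}
\item[(a)] $X_1-X_2=X-Cv$ in $L$;
\item[(b)] $D_U(Y)\cong\Hom(Y,X_2)/g\Hom(Y,X_1)$ has dimension $v\cdot\tau Y$;
\item[(c)] for every split epimorphism $\pi\colon X_2\to\tau^{-1}x$ there is $\psi\colon X\to x$ with
$\psi\delta=\eta_x\circ\Sigma^{-1}\pi$, and the class of $\psi$ spans a submodule of $P_X/U$ isomorphic to $S_x$.
\end{itemize}
\end{Lem}

\proof
We first construct the triangle by induction on the length of $P_X/U$, without asking that $g$ be radical.
If $U=P_X$, take $f=1$. Otherwise choose $U'\supset U$ with $U'/U\cong S_z$, and a triangle
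$X\overset{f'}{\to}X'_1\overset{g'}{\to}X'_2$ for $U'$. By Yoneda's lemma, the surjection $P_{X'_1}\to U'\to S_z$ sends
$\psi$ to the class of $\psi\iota$, for some split monomorphism $\iota\colon z\to X'_1$. It vanishes on the morphisms
factoring through $g'$. So $g'\iota$ is radical, and
\begin{equation}\label{eqzero}
g'\iota\,\eta_z=0 .
\end{equation}
Write $X'_1=z\oplus X''$, and let $h=\alpha_z\oplus1\colon X'_1\to X_1:=\theta z\oplus X''$.
Then $U$ consists of the morphisms factoring through $f:=hf'$. The cone of $h$ is $\tau^{-1}z$, with connecting morphism
$\iota\eta_z$. By the octahedral axiom and (\ref{eqzero}), the cone of $f$ is $X_2=X'_2\oplus\tau^{-1}z$.
Hence $X_1-X_2=X'_1-X'_2-Cz$, which proves (a).

We have $D_U(Y)=\{\veps\mid f\veps=0\}$, so $a\mapsto\delta\circ\Sigma^{-1}a$ induces the isomorphism in (b).
Composition with $f'$ gives an exact sequence
\[
0\to D_{U'}(Y)\to D_U(Y)\to\iota\eta_z\circ\Sigma^{-1}\Hom(Y,\tau^{-1}z)\to0 .
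\]
The last map is onto because $\iota\eta_z$ factors through $f'$, by (\ref{eqzero}). By (\ref{eqeta}), the dimension of
the last term is the multiplicity $z\cdot\tau Y$ of $\tau^{-1}z$ in $Y$. This proves (b).

We make $g$ radical by splitting off a triangle $\Sigma^{-1}Z\to0\to Z\overset{1}{\to}Z$, which does not affect (a) and (b).
For (c), put $\phi=\eta_x\circ\Sigma^{-1}\pi$. By (\ref{eqeta}), $\phi\ne0$ and $\phi\circ\Sigma^{-1}g=0$.
So $\phi=\psi\delta$ for some $\psi$. Since $U=\{\psi'\mid\psi'\delta=0\}$, we have $\psi\notin U$, and $\rho\psi\in U$
for every radical $\rho$.
\cqfd

Let $\veps=\delta\circ\Sigma^{-1}a\in D_U(Y)$, with triangle
$\Sigma^{-1}Y\overset{\veps}{\to}X\overset{\iota}{\to}E_\veps\overset{\rho}{\to}Y$.
By the homotopy pullback form of the octahedral axiom \cite[\S1.4]{Ne}, there is $b\colon E_\veps\to X_1$ with
$b\iota=f$ such that
\begin{equation}\label{eqpull}
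E_\veps\xrightarrow{(b,\rho)}X_1\oplus Y\xrightarrow{(g,-a)}X_2
\end{equation}
is part of a triangle.

\begin{Lem}\label{LemCone}
For $X,Y\in\cE$ and $\veps\colon\Sigma^{-1}Y\to X$, the cone $E_\veps$ belongs to $\cE$, and
$E_\veps=X+Y-Cv_\veps$ in $L$.
\end{Lem}

\proof
Apply the above to $U=U_\veps$. If $a$ is not a split epimorphism, there is a split epimorphism
$\pi\colon X_2\to\tau^{-1}x$ such that $\pi a$ is radical. The morphism $\psi$ of Lemma~\ref{LemRes}~(c) then satisfies
$\psi\veps=\eta_x\circ\Sigma^{-1}(\pi a)=0$, which contradicts $\psi\notin U$. So $a$ is a split epimorphism, and
$Y=X_2\oplus Y'$. Now (\ref{eqpull}) gives $E_\veps\cong X_1\oplus Y'$, and we conclude by Lemma~\ref{LemRes}~(a).
\cqfd

By Lemma~\ref{LemRes}, a cofinite submodule of $P_X$ is finitely generated, so it has finitely many maximal submodules.
Hence $P_X$ has finitely many submodules of each finite codimension. By Lemma~\ref{LemRes}~(b), for given $X,Y,v$
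there are then finitely many $\veps\colon\Sigma^{-1}Y\to X$ with $v_\veps=v$.

\section{Quantum tori and Hall algebras}\label{sect3}

\subsection{The quantum torus $\hY$}

For $m=(u,v)\in L\oplus L$ we put $w=w(m):=u+Cv$, and call $w$ the \emph{weight} of $m$.
We say that $m$ is \emph{dominant} if $u\in L_+$, and \emph{$i$-dominant} if the coordinates of $u$ of colour $i$ are
nonnegative. We write $m'\le m$ if $m'=m+(-Cv'',v'')$ with $v''\in L_+$. Define a bilinear form by
\begin{equation}\label{eqd}
d(m,m'):=v\cdot\tau w'+u\cdot v'=v\cdot\tau u'+w\cdot v' .
\end{equation}
The two expressions agree by (\ref{eqadj}).

Let $R=\Z[t^{\pm1/2}]$. A formal sum indexed by elements $m$ is \emph{admissible} if its support lies in a finite union
of sets $\{m\mid m\le m_0\}$. Let $\hY$ be the $R$-algebra of admissible sums $\sum c_me^m$, with product
\[
e^me^{m'}=t^{2d(m,m')}e^{m+m'} .
\]
In the notation of \cite[\S2]{N}, $e^m=\prod W_{i,q^p}^{w_{i,p}}V_{i,q^{p+1}}^{v_{i,p}}$.
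We allow negative exponents, and we use the product opposite to that of \cite{N}, to agree with the order of factors in
\cite{HL}. We write $K^v:=e^{(0,v)}$. A subscript $\kappa$, as in $\hY_\kappa$, refers to the same definition over $\C$
with $t^{1/2}=\kappa^{1/4}$.

All our algebras are graded by the weight. The \emph{twist} by a bilinear form $\gamma$ is obtained by multiplying the
product of two elements of weights $w$ and $w'$ by $t^{\gamma(w,w')}$.

\subsection{The Hall algebra $H(\cE)$}

The dominant elements are the pairs $(X,v)$, with $X$ an isoclass of $\cE$ and $v\in L$.
Let $H(\cE)$ be the $\C$-vector space of admissible sums of symbols $[X,v]$, with product
\begin{equation}\label{eqHall}
[X,v]\,[Y,v']:=\kappa^{\,d((X,v),(Y,v'))}\sum_{\veps\colon\Sigma^{-1}Y\to X}[E_\veps,\ v+v'+v_\veps].
\end{equation}
This is well defined by Lemma~\ref{LemCone} and the remarks following it. The sum is finite unless $s>0$ and $\g$ is of
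infinite type.

\subsection{The character $\chi$}

For a cofinite $U\subset P_X$ with $\dimv(P_X/U)=v$, put $m_U:=(X-Cv,v)$. Define
\[
\chi[X,v]:=\sum_{U\subset P_X\ \mathrm{cofinite}}e^{\,m_U+(0,v)}\ \in\hY_\kappa ,
\]
and write $\chi(X)=\chi[X,0]$. The element $\chi[X,v]$ is $e^{(X,v)}$ plus lower terms. So $\chi$ extends to an injective
linear map $H(\cE)\to\hY_\kappa$.

\begin{Prop}\label{PropMult}
The map $\chi$ is multiplicative. In particular $H(\cE)$ is associative.
\end{Prop}

\proof
If $m$ and $m'$ have weights $X$ and $Y$, then (\ref{eqd}) gives
\[
d(m+(0,v),\,m'+(0,v'))=d(m,m')+d((X,v),(Y,v')).
\]
So it is enough to prove that
\begin{equation}\label{eqmult}
\chi(X)\chi(Y)=\sum_\veps\chi[E_\veps,v_\veps].
\end{equation}
The right-hand side is a sum over the pairs $(\veps,U'')$ with $U''\subset P_{E_\veps}$ cofinite.
Consider the exact sequence
\[
P_Y\to P_{E_\veps}\to P_X\to P_X/U_\veps\to0 .
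\]
Let $U\subset P_X$ be the image of $U''$, and $U'\subset P_Y$ its preimage. They are cofinite, and
\[
\dimv(P_{E_\veps}/U'')+v_\veps=\dimv(P_X/U)+\dimv(P_Y/U').
\]
By Lemma~\ref{LemCone}, the pair $(\veps,U'')$ therefore contributes $e^{m_U+m_{U'}}$. We have to show that the number of
pairs giving a fixed $(U,U')$ is $\kappa^{d(m_U,m_{U'})}$.

Write $m_U=(u,v)$, $m_{U'}=(u',v')$ and $N=P_Y/U'$, and take the triangle (\ref{eqres}) for $U$.
The morphism $\veps$ must lie in $D_U(Y)$, so $\veps=\delta\circ\Sigma^{-1}a$ with $a\in P_Y(X_2)$.
Let $B\subset P_{E_\veps}$ be the preimage of $U$. Since $b\iota=f$, it consists of the morphisms factoring through
$(b,\rho)$. By (\ref{eqpull}), we get an exact sequence
\[
P_{X_2}\to P_{X_1}\oplus P_Y\to B\to0 .
\]
The required submodules $U''$ are in bijection, by taking kernels, with the homomorphisms $B\to N$ whose composite with
$P_Y\to B$ is the projection $P_Y\to N$. By Yoneda's lemma, these correspond to the solutions $n\in N(X_1)$ of
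\[
N(g)\,n=\ov a,
\]
where $\ov a$ is the class of $a$ in $N(X_2)$. Now $\veps\mapsto\ov a$ defines a linear map $D_U(Y)\to\coker N(g)$.
It is onto because $P_Y(X_2)\to N(X_2)$ is onto. Hence, by Lemma~\ref{LemRes}, the number of pairs $(\veps,U'')$ is
\[
\frac{|D_U(Y)|\ |\ker N(g)|}{|\coker N(g)|}=\kappa^{\,v\cdot\tau Y+(X_1-X_2)\cdot v'}
=\kappa^{\,v\cdot\tau Y+u\cdot v'}=\kappa^{\,d(m_U,m_{U'})}.
\]
\cqfd

\begin{example}
{\rm
Let $\g=\mathfrak{sl}_2$ and $q=1$. Then $\cE$ is the category of finite-dimensional vector spaces, $\Sigma$ is the
identity, and $v_\veps$ is the rank of $\veps$. We have
\[
\chi(\kk)=e^{(1,0)}+e^{(-1,1)},\qquad \chi(\kk^2)=e^{(2,0)}+(\kappa+1)e^{(0,1)}+e^{(-2,2)}.
\]
A direct calculation gives $\chi(\kk)^2=e^{(2,0)}+2\kappa\,e^{(0,1)}+e^{(-2,2)}$. This agrees with
$[\kk,0]^2=[\kk^2,0]+(\kappa-1)[0,1]$.
}
\end{example}

\section{An isomorphism between quantum Grothendieck rings and Hall algebras}\label{sect4}

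\subsection{The ring $\hK$}\label{sectK}

We follow \cite[\S3]{N}; see \cite{H2} for infinite types. For an $i$-dominant $m=(u,v)$, put
\[
E_i(m):=\sum_{v'}\ \prod_p\binom{u_{i,p}}{v'_{i,p}}_{\!t^2}\ e^{\,m+(-Cv',v')}.
\]
Here $v'\in L_+$ is supported on the colour $i$, and $\binom{a}{b}_{t^2}$ is the Gaussian polynomial whose value at
$t^2=\kappa$ counts the subspaces of codimension $b$ in $\kk^a$. Let $\hK_i$ be the set of admissible sums of the
$E_i(m)$, and
\[
\hK:=\bigcap_{i\in I}\hK_i .
\]
We shall use two consequences of the fact that $E_i(m)$ is $e^m$ plus lower terms.
\begin{itemize}
\item[(K1)] The maximal monomials of an element of $\hK$, or of $\hK_\kappa$, are dominant. So such an element is
determined by the coefficients of its dominant monomials.
\item[(K2)] An admissible sum lies in $\hK_i$ if and only if its coefficients satisfy certain linear equations.
These express the coefficient of each $m$ which is not $i$-dominant as a $\Z[t^2]$-linear combination of the coefficients
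of the $m'>m$. Their specializations define $\hK_{i,\kappa}$.
\end{itemize}

\subsection{$(q,t)$-characters of standard modules}\label{sectStd}

The standard module with highest monomial $\prod Y_{i,q^p}^{X_{i,p}}$, where $X\in L_+$, has a $(q,t)$-character $M(X)$.
By \cite[Axioms 1--4]{N} it is given by the following rules, which we take as the definition in all types.
\begin{itemize}
\item[(S1)] If $s=0$ and $x\in\hI$, then $M(x)$ is the element of $\hK$ whose only dominant monomial is $e^{(x,0)}$,
with coefficient $1$.
\item[(S2)] If $s=0$ and $x_1,\ldots,x_n$ have weakly decreasing levels, then
$M(x_1+\cdots+x_n)=M(x_1)\cdots M(x_n)$.
\item[(S3)] If $s>0$ and $X$ is supported on $I\times\{0,\ldots,s-1\}\subset I\times\Z$, then $M(\ov X)=\tr M(X)$, where
\begin{equation}\label{eqtr}
\tr(e^m):=t^{\,2\sum_{k\ge1}d(m,\si^{-k}m)}\,e^{\ov m}.
\end{equation}
\end{itemize}
The existence of these elements will also follow from our proof. We denote by $M(X,v)$ the series obtained from $M(X)$ by
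adding $(0,v)$ to all exponents. It equals $M(X)K^v$ up to a power of $t$.

\subsection{Properties of $\chi(X)$}

\begin{Lem}\label{LemScreen}
For every $(X,v)$ we have $\chi[X,v]\in\hK_\kappa$.
\end{Lem}

\proof
We may assume that $v=0$. Fix $i$, and group together the cofinite submodules of $P_X$ which agree at all vertices of colour
different from $i$. Each class has a largest element $U$, and $P_X/U$ has no simple submodule of colour $i$.
Take the triangle (\ref{eqres}) for $U$. By Lemma~\ref{LemRes}~(c), $X_2$ has no summand of colour $i$.
Write $m_U=(u,v)$, so that $u=X_1-X_2$. Since $P_{X_2}\to P_{X_1}\to U\to0$ is exact and $g$ is radical, we get
\[
\dim\Hom(U,S_x)=X_1\cdot x=u_x
\]
for every $x$ of colour $i$. There is no arrow between two vertices of colour $i$. So the members of the class are the
submodules of $U$ whose quotient is a sum of simple modules of colour $i$. Their total contribution to $\chi(X)$ is $E_i(m_U)$.
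\cqfd

\begin{Lem}\label{LemGeneric}
Let $s=0$.
\begin{itemize}
\item[(a)] The only dominant monomial of $\chi(x)$ is $e^{(x,0)}$.
\item[(b)] If $x_1,\ldots,x_n$ have weakly decreasing levels, then $\chi(x_1+\cdots+x_n)=\chi(x_1)\cdots\chi(x_n)$.
\end{itemize}
\end{Lem}

\proof
(a)\ Let $v\neq0$ be the dimension vector of a finite quotient of $P_x$, and let $y$ be a vertex of maximal level in its
support. The coordinate of $x-Cv$ at $\tau^{-1}y$ is $-v_y<0$.

(b)\ Let $X=x_1+\cdots+x_{n-1}$. The module $P_X$ vanishes at $\tau x_n$. So $D_U(x_n)=0$ for all cofinite $U\subset P_X$,
by Lemma~\ref{LemRes}~(b). Hence $\Hom(\Sigma^{-1}x_n,X)=0$, and (\ref{eqmult}) gives $\chi(X)\chi(x_n)=\chi(X+x_n)$.
\cqfd

\begin{Lem}\label{LemFold}
Let $s>0$, and let $X$ be supported on $I\times\{0,\ldots,s-1\}\subset I\times\Z$. Then $\chi(\ov X)=\tr\chi(X)$.
\end{Lem}

\proof
By (\ref{eqcover}), $P_{\ov X}(i,\ov p)$ is the product of the spaces $P_X(i,p+ks)$. A cofinite submodule
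$U'\subset P_{\ov X}$ contains all the elements of large enough level. The components of lowest level of its elements
form a cofinite submodule $U\subset P_X$, and $m_{U'}=\ov{m_U}$. Write $m=m_U=(u,v)$. We have to show that a given $U$
arises from exactly $\prod_{k\ge1}\kappa^{d(m,\si^{-k}m)}$ submodules $U'$.

Put $N=P_X/U$, and let $N_k$ be the module given by $N_k(x)=N(\si^kx)$. It is a quotient of $P_{\si^{-k}X}$, with dimension
vector $\si^{-k}v$. Take the triangle (\ref{eqres}) for $U$. Then $\Hom(U,N_k)=\ker N_k(g)$, and $\Ext^1(U,N_k)$ embeds in
$\coker N_k(g)$. This cokernel is a quotient of $D_U(\si^{-k}X)$, which has dimension $v\cdot\tau\si^{-k}X$.
For $k\ge1$ this number is zero, because $v$ is supported on nonnegative levels and $\tau\si^{-k}X$ on negative ones. Hence
\begin{equation}\label{equnobs}
\Ext^1(U,N_k)=0,\qquad\dim\Hom(U,N_k)=u\cdot\si^{-k}v=d(m,\si^{-k}m),\qquad(k\ge1).
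\end{equation}

Choose splittings of vector spaces $P_X(x)=U(x)\oplus N(x)$. The families of subspaces $U'$ which contain all elements of
large level and have lowest components $U$ are the graphs of the maps $\phi=\sum_{k\ge1}\phi_k$, where $\phi_k$ is a
family of linear maps $U(x)\to N_k(x)$. Only finitely many $\phi_k$ can be nonzero. Extend $\phi$ by zero on $N$.
The graph is a submodule if and only if, for every arrow $\alpha$, the block $U\to N$ of $(1-\phi)\alpha(1+\phi)$ vanishes.
The part of this block which raises the level by $1+ks$ gives an equation
\[
\alpha\phi_k-\phi_k\alpha+c_{k,\alpha}=0 ,\leqno(*_k)
\]
where $\alpha$ now acts on the modules $U$ and $N_k$, and $c_{k,\alpha}$ depends only on
$\phi_{<k}=\phi_1+\cdots+\phi_{k-1}$.

Suppose that $(*_1),\ldots,(*_{k-1})$ hold. The operators $(1-\phi_{<k})\alpha(1+\phi_{<k})$ satisfy the mesh relations, and
their blocks $U\to N$ begin with $c_{k,\alpha}$. Taking the lowest terms in the block $U\to N$ of these relations, we see
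that the $c_{k,\alpha}$ define an extension of $U$ by $N_k$. The solutions of $(*_k)$ are the splittings of this extension.
By (\ref{equnobs}) there are exactly $\kappa^{d(m,\si^{-k}m)}$ of them. The lemma follows by induction on $k$.
\cqfd

\subsection{The isomorphism between $H(\cE)$ and $\hK_\kappa$}

We can now prove Theorem~\ref{ThA}, in the following form.

\begin{Thm}\label{ThMain}
\begin{itemize}
\item[(a)] $\hK$ is a subalgebra of $\hY$, and each of its elements is uniquely an admissible sum of the $M(X,v)$.
\item[(b)] $\chi$ is an algebra isomorphism $H(\cE)\to\hK_\kappa$, and $\chi[X,v]$ is the value of $M(X,v)$ at
$t=\sqrt\kappa$.
\end{itemize}
\end{Thm}

\proof
By Proposition~\ref{PropMult} and Lemma~\ref{LemScreen}, $\chi$ is an injective homomorphism with image in $\hK_\kappa$.
Given $a\in\hK_\kappa$, unitriangularity provides an element of $H(\cE)$ whose image has the same coefficients as $a$ on the
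dominant monomials. By (K1) this image is $a$. So $\chi$ is an isomorphism onto $\hK_\kappa$.

Let $s=0$. By Lemma~\ref{LemGeneric}~(a), (K2) and induction, the coefficients of $\chi(x)$ are the values at $t^2=\kappa$
of polynomials which do not depend on $\kk$. These polynomials satisfy the equations of (K2) for infinitely many values
of $t$, hence identically. So $M(x)$ exists and specializes to $\chi(x)$. By Lemma~\ref{LemGeneric}~(b), $M(X)$ specializes
to $\chi(X)$.

Let $s>0$ and let $X$ be as in (S3). A quotient of $P_X$ of dimension $n$ is supported on the levels $0,\ldots,s+n$.
So only finitely many monomials of $M(X)$ have a given image $\ov m$, and $\tr M(X)$ is defined.
By Lemma~\ref{LemFold} it specializes to $\chi(\ov X)$. This proves (b).

By (b), the $M(X,v)$ and their products satisfy the equations of (K2) for infinitely many values of $t$. So they lie in $\hK$,
and (a) follows from (K1) as above.
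\cqfd

In particular, the number of morphisms $\veps\colon\Sigma^{-1}Y\to X$ with $v_\veps=v$ is the value at $t=\sqrt\kappa$ of
the coefficient of $M(X+Y-Cv,v)$ in $M(X)M(Y)$.

\subsection{Proof of Corollary~\ref{CorA}}\label{sectToen}

Let $s=0$, $\hI=\Z Q$ and $\cT=D^b(\kk Q)$. Denote the Euler form by $\langle\cdot,\cdot\rangle$, and put
\[
\{X,Y\}:=\sum_{n\ge0}(-1)^n\dim\Hom(X,\Sigma^{-n}Y),\qquad \la(X,Y):=\{Y,X\}-\tfrac12\langle Y,X\rangle .
\]
The long exact sequences of the Auslander-Reiten triangles give $\{Cx,Y\}=x\cdot Y$ and $\{Y,Cx\}=x\cdot\tau Y$.
The Euler form vanishes on $Cx$. Hence
\begin{equation}\label{eqla}
\la(X,Cv)=X\cdot v,\qquad\la(Cv,Y)=v\cdot\tau Y,\qquad d(m,m')=\la(w,w')-\la(u,u').
\end{equation}
Put $\cN(u,u'):=2\la(u',u)-2\la(u,u')$. Serre duality gives $\langle x,y\rangle=\{x,y\}-\{y,\tau x\}$, so
\[
\cN(x,y)=\{x,y\}-\{x,\tau y\}-\{y,x\}+\{y,\tau x\}.
\]
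The number $\{(i,p),(j,p')\}$ vanishes for $p'<p$. The recursion $\{Cx,y\}=x\cdot y$ then shows that it is the coefficient
$\widetilde C_{ij}(p'-p+1)$ of the inverse quantum Cartan matrix. So $\cN$ is the form which defines the torus $\Y_t$ in
\cite[\S3]{HL}, with product $Y^uY^{u'}=t^{\cN(u,u')/2}Y^{u+u'}$. (In infinite type this torus is completed.)
The ring $\K_t$ is spanned by the usual standard $(q,t)$-characters $[M(X)]_t$. These are the images of the $M(X)$ under the
linear map $e^m\mapsto t^{-d(m,m)}Y^u$ of \cite[\S2]{N}.

By (\ref{eqla}), the map $e^m\mapsto t^{\la(u,u)}Y^u$ is a homomorphism from the twist of $\hY$ by $-2\la$ to $\Y_t$.
It sends $M(X,v)$ to $Z_X:=t^{\la(X,X)}[M(X)]_t$. So at $t=\sqrt\kappa$, Theorem~\ref{ThMain} gives
\begin{equation}\label{eqToen}
Z_XZ_Y=\kappa^{-\la(X,Y)}\sum_{\veps\colon\Sigma^{-1}Y\to X}Z_{E_\veps}.
\end{equation}
Let $z_X$ be the natural basis of $DH(Q)$. By the derived Riedtmann formula \cite[\S2]{XX}, equation (\ref{eqToen}) is the
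multiplication rule in $DH(Q)$ of the elements
\[
|\Aut X|\ \prod_{n>0}|\Hom(X,\Sigma^{-n}X)|^{(-1)^n}\ z_X .
\]
This proves the corollary, and determines the scalars in \cite[Theorem 1.1 (b)]{HL}.
\cqfd

\begin{remark}
{\rm
Let $\g$ be of finite type with Coxeter number $h$, and let $q^2$ have order $\ell$. If $C$ is invertible over $\Q$, then
$\la(X,Y):=X\cdot C^{-1}Y$ satisfies (\ref{eqla}), by (\ref{eqadj}). So the parameter $v$ can again be removed, and
(\ref{eqToen}) defines an associative algebra with basis the isoclasses of $D^b(\kk Q)/\tau^\ell$.
The eigenvalues of $C$ are the numbers $\zeta^2+1-2\zeta\cos(\pi e/h)$, where $\zeta^{2\ell}=1$ and $e$ is an exponent of $\g$.
Hence this applies exactly when $h$ divides none of the $\ell e$. In type $E_8$ it applies unless $30$ divides $\ell$.
}
\end{remark}

\section{Quantum Grothendieck rings of arbitrary finite type}\label{sect5}

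\subsection{Background}\label{sectBack}

From now on $\g$ is of any finite type, with symmetrizers $r_i\in\{1,r\}$, and all sums are finite.
We recall the generic theory from \cite{H1}, in the conventions of \cite{FHOO} and \cite[\S2]{FQ}.

Let $\hI\subset I\times\Z$ label the fundamental modules of $\mathcal C_\Z$, and let $L$ be the free abelian group on $\hI$.
For $x=(i,p)$ put $x^+=(i,p+2r_i)$, and let $Cx\in L$ be the exponent of $A_{i,p+r_i}$. The map $C$ is injective.
The torus $\Y_t$ over $R$ has product $Y^uY^{u'}=t^{\cN(u,u')/2}Y^{u+u'}$. Here $\cN$ is antisymmetric, invariant under
$p\mapsto p+2$, and satisfies
\begin{equation}\label{eqNC}
\cN(Cx,y)=2(\delta_{y,x}-\delta_{y,x^+}).
\end{equation}
Let $\K_{i,t}$ be the subalgebra generated by the $Y^x+Y^{x-Cx}$ with $x$ of colour $i$, and the $Y^{\pm y}$ with $y$ of
another colour. Then $\K_t=\bigcap_i\K_{i,t}$.

Let $(B,J)$ be either $(\K_t,I)$ or $(\K_{i,t},\{i\})$. Call $u$ \emph{$J$-dominant} if it is $j$-dominant for all $j\in J$.
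Then $B$ has an $R$-basis $b_u$ indexed by the $J$-dominant $u$. The element $b_u-Y^u$ is a combination of monomials
$Y^{u-Cv}$, with $v\in L_+$ nonzero and supported on the colours in $J$.
For $\K_t$ we take the standard basis. Up to a power of $t$, $b_u$ is then the product, by decreasing levels, of the
fundamental characters $F_x=b_x$. The monomial $Y^{x-Cx}$ has coefficient $1$ in $F_x$, and every monomial
$Y^{x-Cv}\ne Y^x$ of $F_x$ has $v-x\in L_+$.

\subsection{The ring $\hK^{(\ell)}$}

For $m=(u,v)$ put $w=u+Cv$ as before. Let $\hY$ be the torus with basis $Y^m$ and product
$Y^mY^{m'}=t^{\omega(m,m')}Y^{m+m'}$, where
\[
\omega(m,m'):=\tfrac12\big(\cN(u,u')-\cN(w,w')\big)=-\tfrac12\big(\cN(Cv,u')+\cN(w,Cv')\big).
\]
The torus $\Y_t$ is graded by $L/CL$. If $a$ is homogeneous of class $w+CL$, let $a_{(w)}\in\hY$ be its lift of weight $w$,
obtained by replacing each $Y^{w-Cv}$ by $Y^{(w-Cv,v)}$. Then
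\begin{equation}\label{eqlift}
a_{(w)}\,a'_{(w')}=t^{-\cN(w,w')/2}\,(aa')_{(w+w')} .
\end{equation}
So the lifts of the homogeneous elements of $B$ span a subalgebra $\widehat B$, which we denote by $\hK$ or $\hK_i$.
It has the basis $b_m:=(b_u)_{(w)}$, indexed by the $m=(u,v)$ with $u$ $J$-dominant.

Fix $\ell\ge1$, and let $\si(i,p)=(i,p+2\ell)$. A bar denotes the passage to $\si$-coinvariants.
By (\ref{eqNC}) the form $\omega$ is \emph{local}: it is $\si$-invariant, and $\omega(m,\si^km')=0$ for $|k|\gg0$. So we can put
\[
\ov\omega(\ov m,\ov{m'}):=\sum_{k\in\Z}\omega(m,\si^km').
\]
The torus $\hY^{(\ell)}$ defined by $\ov\omega$ is that of \cite[\S3]{H2}, up to $t\leftrightarrow t^{-1}$ and with its
generators inverted. Let $\hK_i^{(\ell)}$ be its subalgebra generated by the elements
\[
Y^{(\ov x,0)}+Y^{(\ov x-C\ov x,\ov x)},\qquad Y^{(\pm\ov y,0)},\qquad Y^{(0,\ov v)},
\]
with $x$ of colour $i$, $y$ of another colour, and $v\in L$. The quantum Grothendieck ring at a root of unity is defined, as
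in the generic case, by
\[
\hK^{(\ell)}:=\bigcap_{i\in I}\hK_i^{(\ell)} .
\]

\subsection{The twisted cocenter}\label{sectCoc}

Define a linear map $\tr\colon\hY\to\hY^{(\ell)}$ by
\[
\tr(Y^m):=t^{\Omega(m)}Y^{\ov m},\qquad\Omega(m):=\sum_{k\ge1}\omega(m,\si^{-k}m).
\]

\begin{Lem}\label{LemTrace}
Let $a,b\in\hY$.
\begin{itemize}
\item[(a)] $\tr(ab)=\tr(b\,\si^{-1}(a))$ and $\tr\si(a)=\tr a$.
\item[(b)] $\tr(a\,\si^N(b))=\tr(a)\tr(b)$ for $N\gg0$.
\item[(c)] If $a$ commutes with $\si^k(b)$ for all $k\ge1$, then $\tr(ab)=\tr(a)\tr(b)$.
\end{itemize}
\end{Lem}

\proof
The exponent of $t$ in $\tr(Y^mY^{m'})$ is
\[
\Omega(m)+\Omega(m')+\sum_{k\ge0}\omega(m,\si^{-k}m')+\sum_{k\ge1}\omega(m',\si^{-k}m).
\]
It is unchanged when $(m,m')$ is replaced by $(m',\si^{-1}m)$, which gives (a). If $m'$ is replaced by $\si^Nm'$ with $N\gg0$,
the first sum becomes $\ov\omega(\ov m,\ov{m'})$ and the second vanishes. This gives (b). Under the assumption of (c), part (a)
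gives $\tr(a\,\si^kb)=\tr(\si^{k+1}(b)\,a)=\tr(a\,\si^{k+1}b)$ for $k\ge0$. So (c) follows from (b).
\cqfd

The proof uses only that $\omega$ is local. Let $\gamma$ be a local antisymmetric form on the weights. Replacing $\omega$ by
$\omega+\gamma$, we obtain a map $\tr_\gamma$ from the twist of $\hY$ by $\gamma$ to the twist of $\hY^{(\ell)}$ by $\ov\gamma$,
which satisfies the same lemma. On elements of weight $w$ it is given by
\begin{equation}\label{eqtrga}
\tr_\gamma=t^{\,\sum_{k\ge1}\gamma(w,\si^{-k}w)}\,\tr .
\end{equation}

Together with Lemma~\ref{LemTrace}~(b), the next result proves Theorem~\ref{ThB}~(a).

\begin{Thm}\label{ThCoc}
The map $\tr$ restricts to a surjection $\hK\to\hK^{(\ell)}$, whose kernel is spanned by the elements $ab-b\,\si^{-1}(a)$ with
$a,b\in\hK$. If one chooses a dominant lift $m$ of each dominant $\ov m$, the $\tr(b_m)$ form an $R$-basis of $\hK^{(\ell)}$.
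\end{Thm}

\proof
Let $(B,J)$ be as in \S\ref{sectBack}. Let $\deg_Jm$ be the pairing of $\sum u_{i,p}\varpi_i$ with the sum of the positive
coroots supported on $J$. This integer is $\si$-invariant, and it is nonnegative if $m$ is $J$-dominant.
The monomials of $b_m$ other than $Y^m$ have smaller degree. So $b_mb_{m'}$ is a power of $t$ times $b_{m+m'}$, modulo basis
elements of smaller degree.

Let $\mathcal I\subset\widehat B$ be the span of the $ab-b\,\si^{-1}(a)$ with $a,b\in\widehat B$. It follows that, for
$J$-dominant $m$ and $m'$, the elements $b_{m+m'}$ and $b_{\si^{-1}m+m'}$ agree up to a power of $t$, modulo $\mathcal I$ and
terms of smaller degree. Two $J$-dominant lifts of the same $\ov m$ are connected by such moves and their inverses, shifting
one vertex at a time. By induction on the degree, $\widehat B/\mathcal I$ is spanned by the $b_m$, with one $J$-dominant lift
$m$ for each $J$-dominant $\ov m$.

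The corresponding elements $\tr(b_m)$ have distinct leading monomials $Y^{\ov m}$, with invertible coefficients. So they form a
basis of $\tr(\widehat B)$, and by Lemma~\ref{LemTrace}~(a) the kernel of $\tr$ on $\widehat B$ is $\mathcal I$.
By Lemma~\ref{LemTrace}~(b), $\tr(\widehat B)$ is a subalgebra.

It remains to show that $\tr(\hK)=\hK^{(\ell)}$. For $m=(x-Cx,x)$ and $k\ge1$, equation (\ref{eqNC}) gives
\[
\omega(m,\si^{-k}m)=\delta_{x,\si^{-k}x^+}-\delta_{x,\si^{-k}x^+}=0 .
\]
So the generators of $\hK_i^{(\ell)}$ lie in $\tr(\hK_i)$. Every $i$-dominant $Y^{\ov m}$ is the leading monomial of a product
of these generators. Hence $\hK_i^{(\ell)}=\tr(\hK_i)$, by induction on $\deg_{\{i\}}$. In particular
$\tr(\hK)\subset\hK^{(\ell)}$.

Conversely let $a\in\hK^{(\ell)}$ be nonzero. Expanding $a$ in the basis of $\tr(\hK_i)$, we see that its monomials of maximal
$\deg_I$ are $i$-dominant. This holds for all $i$, so they are dominant and their degree is nonnegative. We can cancel them by
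subtracting an element of $\tr(\hK)$, and we conclude by induction.
\cqfd

\begin{remark}\label{RemSame}
{\rm
In types $A,D,E$ these are the objects of Section~\ref{sect4}, with $s=2\ell$. Indeed, put $Y^m=t^{d(m,m)}e^m$.
By (\ref{eqla}) we have $\omega(m,m')=d(m,m')-d(m',m)$. Since $d(\ov m,\ov{m'})=\sum_kd(m,\si^km')$, the periodic tori agree and
$\tr$ is the map (\ref{eqtr}). By Theorems~\ref{ThMain} and \ref{ThCoc}, both periodic rings are spanned by the $M(X,v)$.
(Here an admissible sum of these elements is finite, since $\deg_I$ is nonnegative on dominant elements.)
}
\end{remark}

\subsection{Unfolding}

Let $\Delta_+$ be the set of positive roots of $\sg$, and $\alpha_i$ its simple roots. Let $\sn$ be its positive nilpotent
subalgebra, and $h$ its Coxeter number. We shall use the following known results.

\begin{Thm}[\cite{HL} for $r=1$, \cite{FHOO} in general]\label{ThFHOO}
There is a bijection $\varphi\colon\hI\to\Delta_+\times\Z$, under which $p\mapsto p+2rh^\vee$ becomes $n\mapsto n+2$, with the
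following properties. Put $\wt(x)=(-1)^n\beta$ if $\varphi(x)=(\beta,n)$. Put $x_{i,n}=\varphi^{-1}(\alpha_i,n)$ and
$f_{i,n}=F_{x_{i,n}}$.
\begin{itemize}
\item[(a)] $\wt$ vanishes on $CL$.
\item[(b)] Over $\Q(t^{1/2})$, the $f_{i,n}$ with $n$ fixed are the Chevalley generators of a subalgebra isomorphic to
$U_t(\sn)$. It has as basis the $b_u$ with $u$ supported on $\varphi^{-1}(\Delta_+\times\{n\})$.
\item[(c)] Over $\Q(t^{1/2})$, the $f_{i,n}$ generate $\K_t$, and for $n<n'$,
\[
f_{i,n}f_{j,n'}=t^{(-1)^{n'-n}(\alpha_i,\alpha_j)}f_{j,n'}f_{i,n}+\delta_{ij}\delta_{n',n+1}(1-t^{-2}).
\]
\item[(d)] There is an $R$-algebra isomorphism $\Psi\colon\K_t(\g)\to\K_t(\sg)$ which matches the $f_{i,n}$.
\end{itemize}
\end{Thm}

By (c), the group $L/CL$ is generated by the $x_{i,n}$, and $x_{i,n}+x_{i,n+1}\in CL$. With (a), this gives $CL=\ker\wt$.
Comparing leading monomials in (c), we also get
\begin{equation}\label{eqNgen}
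\cN(x_{i,n},x_{j,n'})=(-1)^{n'-n}(\alpha_i,\alpha_j),\qquad(n<n').
\end{equation}
Let $L_0\subset L$ be spanned by the $x_{i,n}$, so that $L=L_0+CL$.

Let $Q$ be a quiver of type $\sg$, and grade $DH(Q)$ by the root lattice. By (d) and Corollary~\ref{CorA}, the generic ring
specializes to
\begin{equation}\label{eqDH}
\hK_\kappa\cong\bigoplus_{w\in L}DH(Q)_{\wt(w)},
\end{equation}
with the product (\ref{eqlift}). So, for every $\ell$, Theorem~\ref{ThCoc} describes $\hK^{(\ell)}_\kappa$ as a twisted cocenter
of this extension of $DH(Q)$. We now prove Theorem~\ref{ThB}~(b).

\begin{Thm}\label{ThUnfold}
Let $\ell=c\,rh^\vee$. Then $\hK^{(\ell)}(\g)$ is isomorphic over $R$ to a twist of $\hK^{(ch)}(\sg)$.
Hence its specialization at $t=\sqrt\kappa$ is a twist of the Hall algebra of the $2c$-periodic category $D^b(\kk Q)/\tau^{ch}$.
\end{Thm}

\proof
Identify the lattices $L$ of $\g$ and $\sg$ by means of $\varphi$. This respects $\wt$ and $L_0$. It also respects $\si$, which
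is $n\mapsto n+2c$ on both sides. So $\Psi$ commutes with $\si$. Put $\gamma=\frac12(\cN_\sg-\cN_\g)$.
By (\ref{eqlift}), the map $\widehat\Psi\colon a_{(w)}\mapsto\Psi(a)_{(w)}$ is an isomorphism from $\hK(\g)$ to the twist of
$\hK(\sg)$ by $\gamma$.

The form $\gamma$ is local. Indeed, let $|k|\gg0$. If $w$ or $w'$ lies in $\ker\wt$, both forms vanish on $(w,\si^kw')$ by
(\ref{eqNC}). If $w,w'\in L_0$, they agree on $(w,\si^kw')$ by (\ref{eqNgen}).

By Lemma~\ref{LemTrace}~(a) and Theorem~\ref{ThCoc}, the map $\tr_\gamma\circ\widehat\Psi$ factors through $\hK^{(\ell)}(\g)$.
By Lemma~\ref{LemTrace}~(b), the induced map is a homomorphism to the twist of $\hK^{(ch)}(\sg)$ by $\ov\gamma$.
In the same way $\tr_{-\gamma}\circ\widehat\Psi^{-1}$ factors through $\hK^{(ch)}(\sg)$, and by (\ref{eqtrga}) it induces the
inverse map. The last statement follows from Remark~\ref{RemSame} and Theorem~\ref{ThMain}.
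\cqfd

\subsection{Proof of Theorem~\ref{ThB} (c)}

For every vertex $z$, equation (\ref{eqNC}) shows that there is $a\in\frac12\Z$ with
\[
F_zF_{z^+}=t^a\big(Y^u+t\,Y^{u-Cz}+\cdots\big),\qquad b_u=Y^u+t^{-1}Y^{u-Cz}+\cdots,\qquad(u=z+z^+).
\]
Since $u-Cz$ is dominant, we get
\begin{equation}\label{eqTsys}
F_zF_{z^+}=t^a\big(b_u+(t-t^{-1})\,b_{u-Cz}+\cdots\big).
\end{equation}

Let $r>1$, and choose adjacent $i,j$ with $r_i=r$ and $r_j=1$. Put $x=(i,p)$, $y=(j,p+1)$ and $u=x+x^+$.
The part of colour $j$ of $u_1:=u-Cx$ is $(j,p+1)+(j,p+3)+\cdots+(j,p+2r-1)$. So $u_2:=u_1-Cy$ is dominant too.

The monomial $Y^{x-Cx-Cy}$ does not occur in $F_x$. Indeed, the terms $Y^{x-Cy-Cv}$ of $F_x$ with $v$ of colour $i$ add up
to an element of $\K_{i,t}$. Since $Y^{x-Cy}$ does not occur, $Y^{x-Cx-Cy}$ would be a maximal monomial of this element.
But it is not $i$-dominant, because its exponent at $x^+$ is $-1$.

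Hence $Y^{u_2}$ occurs neither in $F_xF_{x^+}$ nor in $b_u$. It occurs in $b_{u_1}$, through the single factor $F_y$, with a
coefficient $t^{a'}$. Since $u-Cy$ is not dominant, it follows that
\begin{equation}\label{eqneg}
F_xF_{x^+}=t^a\big(b_u+(t-t^{-1})\,b_{u_1}-t^{a'}(t-t^{-1})\,b_{u_2}+\cdots\big).
\end{equation}

Now let $t=\sqrt\kappa>1$, and suppose that a basis $(c_ub_u)$ has nonnegative real structure constants. Put
$\xi(u)=c_u/|c_u|$. The coefficient of $b_{u+u'}$ in $b_ub_{u'}$ is positive, so $\xi$ extends to a character of $L$.
Equation (\ref{eqTsys}) for $z=y$ gives $\xi(Cy)=1$. Equation (\ref{eqneg}) gives $\xi(u_2)=-\xi(u_1)$, that is,
$\xi(Cy)=-1$. This is a contradiction.
\cqfd

\section{A presentation at roots of unity}\label{sect6}

\subsection{The generators}

We keep $\g$ of any finite type and assume that $\ell=c\,rh^\vee$. Define a local form on $L_0$ by
\[
\gamma(x_{i,n},x_{j,n'}):=\tfrac12\,\delta_{n,n'}\,\cN(x_{i,n},x_{j,n}).
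\]
Let $\mathcal A$ be the part of $\Q(t^{1/2})\otimes\hK$ with weights in $L_0$, twisted by $\gamma$. Let $\mathcal A^{(\ell)}$
be the part of $\Q(t^{1/2})\otimes\hK^{(\ell)}$ with weights in $\ov{L_0}$, twisted by $\ov\gamma$.
Since $L=L_0+CL$, every standard class lies in $\mathcal A^{(\ell)}$ after multiplication by an invertible monomial
$Y^{(0,\ov v)}$. Put
\[
\widehat f_{i,n}:=(f_{i,n})_{(x_{i,n})},\qquad\widehat k_{i,n}:=1_{(x_{i,n}+x_{i,n+1})}\ \in\mathcal A .
\]
Their images under $\tr_\gamma\colon\mathcal A\to\mathcal A^{(\ell)}$ depend only on $n$ modulo $2c$. We denote them by
$y_{i,n}$ and $k_{i,n}$.

\subsection{The presentation}

\begin{Thm}\label{ThPres}
The algebra $\mathcal A^{(\ell)}$ is presented by the generators $y_{i,n}$ and $k_{i,n}^{\pm1}$, where $i$ is a vertex of the
diagram of $\sg$ and $n\in\Z/2c\Z$, and the following relations:
\begin{itemize}
\item[(R1)] for each $n$, the $y_{i,n}$ satisfy the quantum Serre relations of $U_t(\sn)$;
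\item[(R2)] for $n\ne n'$,
\[
y_{i,n}\,y_{j,n'}-y_{j,n'}\,y_{i,n}=\delta_{ij}\,(t-t^{-1})\big(\delta_{n',n+1}\,k_{i,n}-\delta_{n,n'+1}\,k_{i,n'}\big);
\]
\item[(R3)] for all $n,n'$,
\[
k_{i,n}\,y_{j,n'}=t^{(\alpha_i,\alpha_j)(\delta_{n',n+1}-\delta_{n',n})}\,y_{j,n'}\,k_{i,n},\qquad
k_{i,n}\,k_{j,n'}=t^{(\alpha_i,\alpha_j)(\delta_{n',n+1}-\delta_{n,n'+1})}\,k_{j,n'}\,k_{i,n}.
\]
\end{itemize}
\end{Thm}

\proof
By (\ref{eqlift}), (\ref{eqNgen}) and Theorem~\ref{ThFHOO}, the elements $\widehat f_{i,n}$ and $\widehat k_{i,n}$ satisfy these
relations in $\mathcal A$, with indices in $\Z$. For fixed $n$, the $\widehat f_{i,n}$ generate a subalgebra
$\mathcal A_n\cong U_t(\sn)$. It has a basis made of one lift $b_m$ of each $b_u$ in Theorem~\ref{ThFHOO}~(b).

We first check the relations in $\mathcal A^{(\ell)}$. Since $2c\ge2$, $\mathcal A_n$ commutes with $\si^k\mathcal A_n$ for
$k\ge1$. So $\tr_\gamma$ is multiplicative on $\mathcal A_n$ by Lemma~\ref{LemTrace}~(c), and this gives (R1).
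For (R2), choose representatives with $n<n'<n+2c$. The same lemma gives
\[
y_{i,n}\,y_{j,n'}=\tr_\gamma\big(\widehat f_{i,n}\widehat f_{j,n'}\big),\qquad
y_{j,n'}\,y_{i,n}=\tr_\gamma\big(\widehat f_{j,n'}\widehat f_{i,n+2c}\big).
\]
Reverse both products using the relations of $\mathcal A$. By Lemma~\ref{LemTrace}~(a), the two reversed products have the same
image under $\tr_\gamma$. The two commutators give the right-hand side of (R2).
Finally, $\widehat k_{i,n}$ is a monomial which commutes with every homogeneous element up to a power of $t$ depending linearly
on its weight. By definition of $\ov\omega$ and $\ov\gamma$, the exponent for $k_{i,n}$ is the sum of these exponents over a
$\si$-orbit. This gives (R3).

By (R1)--(R3), the algebra defined by the presentation is spanned by the products
\[
a_0\,a_1\cdots a_{2c-1}\,k .
\]
Here $a_n$ runs through the above basis of the $n$th copy of $U_t(\sn)$, and $k$ through the ordered Laurent monomials in the
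$k_{i,n}$. It remains to show that the images of these products form a basis of $\mathcal A^{(\ell)}$.

Each image has a unique monomial $Y^{(\ov u,\ov v)}$ of maximal $\deg_I$. As $(a_0,\ldots,a_{2c-1})$ varies, $\ov u$ runs
exactly once through the dominant elements of $\ov L$. Let $V_0=\{v\in L\mid Cv\in L_0\}$. The $x_{i,n}+x_{i,n+1}$ form a basis
of $L_0\cap\ker\wt$, so the exponents of the $\widehat k_{i,n}$ form a basis of $V_0$. The sequence
\[
0\to V_0\to L\overset{C}{\longrightarrow}L/L_0\to0
\]
is exact. It stays exact on taking coinvariants, because $L/L_0$ is free over $\Z[\si^{\pm1}]$. Hence the exponents of the
$k_{i,n}$ form a basis of $\{\ov v\mid C\ov v\in\ov{L_0}\}$. Therefore the leading monomials of our products run exactly once
through the dominant monomials with weight in $\ov{L_0}$. By Theorem~\ref{ThCoc} and induction on $\deg_I$, these products form
a basis of $\mathcal A^{(\ell)}$.
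\cqfd

Relations of this shape are familiar on the Hall side, from Kapranov's lattice algebra \cite{Ka} and from Hall algebras of
periodic complexes \cite{Br,CD}.

\begin{example}
{\rm
Let $\ell=rh^\vee$, so that $n\in\{0,1\}$. The $k_{i,n}$ commute with each other, the products $k_{i,0}k_{i,1}$ are central,
and (R2) reads
\[
y_{i,0}\,y_{j,1}-y_{j,1}\,y_{i,0}=\delta_{ij}\,(t-t^{-1})(k_{i,0}-k_{i,1}).
\]
So the quotient of $\mathcal A^{(\ell)}$ by the relations $k_{i,0}k_{i,1}=1$ is the quantum group $U_t(\sg)$.
For $r=1$ this recovers the realization of $U_t(\g)$ in \cite{Qi}. The other cases are:
\[
\begin{array}{c|cccc}
\g & B_n & C_n & F_4 & G_2\\ \hline
\mbox{order of }q^2 & 4n-2 & 2n+2 & 18 & 12\\
\sg & A_{2n-1} & D_{n+1} & E_6 & D_4
\end{array}
\]
}
\end{example}

\begin{thebibliography}{FHOO}
\small

\bibitem[Am]{Am} C. Amiot, {\em Cluster categories for algebras of global dimension 2 and quivers with potential},
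Ann. Inst. Fourier {\bf 59} (2009).

\bibitem[BR]{BR} A. Berenstein, D. Rupel, {\em Quantum cluster characters of Hall algebras}, Selecta Math. {\bf 21} (2015).

\bibitem[Br]{Br} T. Bridgeland, {\em Quantum groups via Hall algebras of complexes}, Ann. of Math. {\bf 177} (2013).

\bibitem[CK]{CK} P. Caldero, B. Keller, {\em From triangulated categories to cluster algebras}, Invent. Math. {\bf 172} (2008).

\bibitem[CD]{CD} Q. Chen, B. Deng, {\em Cyclic complexes, Hall polynomials and simple Lie algebras}, J. Algebra {\bf 440} (2015).

\bibitem[FHOO]{FHOO} R. Fujita, D. Hernandez, S.-j. Oh, H. Oya, {\em Isomorphisms among quantum Grothendieck rings and
propagation of positivity}, J. Reine Angew. Math. {\bf 785} (2022), arXiv:2101.07489.

\bibitem[FQ]{FQ} R. Fujita, F. Qin, {\em Freezing operators in representation theory of quantum loop algebras},
arXiv:2601.00687.

\bibitem[GL]{GL} W. Geigle, H. Lenzing, {\em A class of weighted projective curves arising in representation theory of
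finite-dimensional algebras}, Lecture Notes in Math. {\bf 1273}, Springer, 1987.

\bibitem[Go]{Go} M. Gorsky, {\em Semi-derived and derived Hall algebras for stable categories}, Int. Math. Res. Not. (2018).

\bibitem[GH]{GH} M. Gorsky, F. Haiden, {\em Counting in Calabi-Yau categories, with applications to Hall algebras and knot
polynomials}, arXiv:2409.10154.

\bibitem[Ha]{Ha} D. Happel, {\em Triangulated categories in the representation theory of finite-dimensional algebras},
Cambridge University Press, 1988.

\bibitem[H1]{H1} D. Hernandez, {\em Algebraic approach to $q,t$-characters}, Adv. Math. {\bf 187} (2004).

\bibitem[H2]{H2} D. Hernandez, {\em The $t$-analogs of $q$-characters at roots of unity for quantum affine algebras and beyond},
J. Algebra {\bf 279} (2004).

\bibitem[HL]{HL} D. Hernandez, B. Leclerc, {\em Quantum Grothendieck rings and derived Hall algebras},
J. Reine Angew. Math. {\bf 701} (2015), arXiv:1109.0862.

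\bibitem[HT]{HT} {\em Hall algebras of triangulated categories}, preprint, arXiv:2612.24526.

\bibitem[Ka]{Ka} M. Kapranov, {\em Heisenberg doubles and derived categories}, J. Algebra {\bf 202} (1998).

\bibitem[Ke]{Ke} B. Keller, {\em On triangulated orbit categories}, Doc. Math. {\bf 10} (2005).

\bibitem[KS]{KS} B. Keller, S. Scherotzke, {\em Graded quiver varieties and derived categories},
J. Reine Angew. Math. {\bf 713} (2016).

\bibitem[KQ]{KQ} Y. Kimura, F. Qin, {\em Graded quiver varieties, quantum cluster algebras and dual canonical basis},
Adv. Math. {\bf 262} (2014).

\bibitem[LW]{LW} M. Lu, W. Wang, {\em Hall algebras and quantum symmetric pairs III: Quiver varieties}, arXiv:1910.01263.

\bibitem[Lu]{Lu} G. Lusztig, {\em On quiver varieties}, Adv. Math. {\bf 136} (1998).

\bibitem[N]{N} H. Nakajima, {\em Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras},
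Ann. of Math. {\bf 160} (2004).

\bibitem[Ne]{Ne} A. Neeman, {\em Triangulated categories}, Princeton University Press, 2001.

\bibitem[Qi]{Qi} F. Qin, {\em Quantum groups via cyclic quiver varieties I}, Compos. Math. {\bf 152} (2016).

\bibitem[ST]{ST} A. Savage, P. Tingley, {\em Quiver Grassmannians, quiver varieties and the preprojective algebra},
Pacific J. Math. {\bf 251} (2011).

\bibitem[SS]{SS} S. Scherotzke, N. Sibilla, {\em Quiver varieties and Hall algebras}, arXiv:1506.03609.

\bibitem[T]{T} B. To\"en, {\em Derived Hall algebras}, Duke Math. J. {\bf 135} (2006).

\bibitem[VV]{VV} M. Varagnolo, E. Vasserot, {\em Perverse sheaves and quantum Grothendieck rings},
in: Studies in memory of Issai Schur, Progr. Math. {\bf 210}, Birkh\"auser, 2003.

\bibitem[XX]{XX} J. Xiao, F. Xu, {\em Remarks on Hall algebras of triangulated categories}, arXiv:1208.2312.

\end{thebibliography}

\end{document}
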